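\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}

\numberwithin{equation}{section}

\begin{document}

\title{The BNSR-invariants of all subgroups of the Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
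We determine the finiteness properties and all the BNSR-invariants, homotopical and homological, of an arbitrary subgroup $G$ of a Houghton group $H_n$. Both are read off from the positive linear relations among the translation characters of those rays on which the torsion subgroup of $G$ has infinite support. This extends Zaremsky's computation for $G=H_n$ and the theorem of Cox, Kropholler and Martino on subgroups of full Hirsch length. The proof combines a structure theorem for subgroups of $H_n$ with Morse theory in products of trees. As consequences, every subgroup of type $\FP_m$ over some non-zero commutative ring is of type $\F_m$, and the finiteness length of a subgroup can be computed from a finite generating set.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The Bieri--Neumann--Strebel--Renz (BNSR) invariants $\Sigma^m(G)$ of \cite{BNS87,BR88} decide which subgroups of $G$ above the commutator subgroup are of type $\F_m$. For the Houghton group $H_n$, which is of type $\F_{n-1}$ but not $\FP_n$ \cite{Bro87}, they were computed by Zaremsky \cite{Zar17,Zar20}. Torgerson and West \cite{TW25} adapted his method to the pure surface Houghton groups. By general theory \cite{BR88,KM22}, Zaremsky's result also takes care of the subgroups of $H_n$ that contain the commutator subgroup. For other subgroups, the strongest result we know of is due to Cox, Kropholler and Martino \cite{CKM26}: when $n\ge 3$, every subgroup of full Hirsch length $n-1$ is of type $\F_{n-1}$ but not $\FP_n$. They also settle the finiteness properties of subgroups of $H_2$, and identify the subgroups of $H_n$ of type $\FP_n$.

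Here we treat all subgroups. Let $\chi_i$ be the character of $H_n$ that records the eventual translation on the $i$th ray. Call this ray \emph{active} for $G\le H_n$ if the finitely supported elements of $G$ together move infinitely many of its points. For $\chi\in\Hom(G,\R)$, let $m_G(\chi)\in\{1,2,\dots,\infty\}$ be the least number of terms in an expression of $-\chi$ as a non-empty sum of positive multiples of characters $\chi_i|_G$ of active rays.

\begin{mainthm}
Let $G$ be any subgroup of $H_n$, let $R$ be a non-zero commutative ring and let $m\ge 1$.
\begin{enumerate}
\item $G$ is of type $\F_m$ $\iff$ $G$ is of type $\FP_m(R)$ $\iff$ $m<m_G(0)$.
\item If these conditions hold and $0\ne\chi\in\Hom(G,\R)$, then
\[
[\chi]\in\Sigma^m(G)\iff[\chi]\in\Sigma^m(G;R)\iff m<m_G(\chi).
\]
\end{enumerate}
\end{mainthm}

For $G=H_n$, part (1) is Brown's theorem and part (2) is Zaremsky's. For $G$ of full Hirsch length, part (1) gives the finiteness theorem of \cite{CKM26}. In general the answer is not determined by the translation vectors of the elements of $G$. For example, the obvious subgroups $H_3\times\Z$ and $H_3\times H_2$ of $H_5$ have the same translation vectors, and only the first is finitely presented.

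The proof has an algebraic half and a geometric half. In the first we show that, unless an active character vanishes or two of them point in opposite directions, $G$ is virtually a coabelian subgroup of a product of groups $F\wr H_k$ ($F$ finite) and a free abelian group. The route through finite blocks, the Jordan--Wielandt theorem and wreath products is the one taken in \cite{CKM26} for full Hirsch length. Without that hypothesis, different orbits can involve different rays, and there are also orbits of lamplighter type, which need their own argument. (Subgroups of $H_2$ are studied from the viewpoint of membership problems in \cite{BD26}.) In the second half we compute the invariants of these products. We use the cube complex of \cite{Bro87,Lee12,Zar17}, with labels added, and replace the nerve argument of \cite{Zar20} by a projection that forgets some of the rays. In particular we reprove Zaremsky's theorem rather than use it. A theorem of Kochloukova and Mendon\c{c}a \cite{KM22} then carries the answer down to $G$.

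Section~\ref{sec:background} lists the known results we need, and Section~\ref{sec:statement} contains the theorem and its consequences. The algebraic half is Section~\ref{sec:structure} and the geometric half is Section~\ref{sec:complexes}. They are combined in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

Throughout, $\N=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$, groups act on the left unless we say otherwise, and $R$ is a non-zero commutative ring.

\subsection{Houghton groups}

The group $H_n$ \cite{Hou78} consists of the permutations $g$ of $[n]\times\N$ for which there are integers $\chi_1(g),\dots,\chi_n(g)$ with $g(i,x)=(i,x+\chi_i(g))$ for all large $x$. We call $\{i\}\times\N$ the \emph{ray} $i$. The $\chi_i$ are homomorphisms, and $(\chi_1,\dots,\chi_n)$ maps $H_n$ onto the group of integer vectors with sum zero. Its kernel is the group $\FSym([n]\times\N)$ of finitely supported permutations.

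Given $G\le H_n$, we always write
\[
N=G\cap\FSym([n]\times\N).
\]
This group is locally finite, so every homomorphism $G\to\R$ kills it. The quotient $G/N$ is free abelian, and its rank is the Hirsch length of $G$.

We need two classical facts about the finitary alternating group.

\begin{cit}\cite[Sections~3.3, 8.1 and~8.2]{DM96}\label{cit:alt}
Let $Y$ and $Y'$ be countably infinite sets.
\begin{enumerate}
\item (Jordan--Wielandt) A primitive subgroup of $\Sym(Y)$ with a non-trivial finitely supported element contains $\Alt(Y)$.
\item The group $\Alt(Y)$ is simple and has trivial centralizer in $\Sym(Y)$. Every isomorphism $\Alt(Y)\to\Alt(Y')$ is induced by a unique bijection $Y\to Y'$.
\end{enumerate}
\end{cit}

By (2), a non-trivial subgroup of $\Sym(Y)$ normalized by $\Alt(Y)$ contains $\Alt(Y)$.

\subsection{BNSR-invariants}

Let $G$ be of type $\F_m$, acting properly and cocompactly on an $(m-1)$-connected complex $Y$. Let $\chi\colon G\to\R$ be a non-zero character, and write $[\chi]$ for its class modulo positive scalars. Choose a continuous $h\colon Y\to\R$ with $h(gy)=\chi(g)+h(y)$. Then $[\chi]\in\Sigma^m(G)$ means that for every $t$ there is $t'\le t$ such that $h^{-1}[t,\infty)\to h^{-1}[t',\infty)$ is trivial on $\pi_i$ for all $i\le m-1$. Using $\widetilde H_i(-;R)$ in place of $\pi_i$ defines $\Sigma^m(G;R)\supseteq\Sigma^m(G)$. One may equally use the full subcomplexes spanned by the vertices in these superlevel sets.

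The finiteness properties and the invariants are unaffected by passing to a subgroup of finite index and restricting characters. Type $\FP_1(R)$ is equivalent to finite generation, and $\Sigma^1(G;R)=\Sigma^1(G)$. Moreover $[\chi]\in\Sigma^1(G)$ if and only if $\{g\mid\chi(g)\ge0\}$ spans a connected subgraph of the Cayley graph, with edges $\{g,g\sigma\}$, for some (equivalently, any) finite generating set.

\begin{cit}[Bieri--Renz]\cite[Theorem~1.1]{BGK10}\label{cit:BR}
Let $P$ be of type $\F_m$ and let $[P,P]\le G\le P$. Then $G$ is of type $\F_m$ (respectively $\FP_m(R)$) if and only if $[\mu]$ lies in $\Sigma^m(P)$ (respectively $\Sigma^m(P;R)$) for every non-zero character $\mu$ of $P$ with $\mu(G)=0$.
\end{cit}

\begin{cit}\cite[Theorem~1.1]{KM22}\label{cit:KM}
Let $[P,P]\le G\le P$, with $G$ and $P$ of type $\F_m$, and let $\chi$ be a non-zero character of $G$ with $\chi([P,P])=0$. Then $[\chi]\in\Sigma^m(G)$ if and only if $[\mu]\in\Sigma^m(P)$ for every character $\mu$ of $P$ extending $\chi$.
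\end{cit}

We need one direction of this over $R$. The proof below is the one given over $\Z$ in \cite[Theorem~1.2]{KM22}.

\begin{lemma}\label{lem:novikov}
Let $G\trianglelefteq P$ both be of type $\F_m$, and let $\mu$ be a character of $P$ with $\chi=\mu|_G\neq0$. If $[\chi]\in\Sigma^m(G;R)$ then $[\mu]\in\Sigma^m(P;R)$.
\end{lemma}

\begin{proof}
Let $\widehat{RG}\subseteq\widehat{RP}$ be the Novikov rings of $\chi$ and $\mu$. By Sikorav's theorem in the form \cite[Theorem~5.3]{Fis24}, $[\chi]\in\Sigma^m(G;R)$ if and only if $H_i(G;\widehat{RG})=0$ for all $i\le m$, and likewise for $P$. So if $C_*$ is a free $RG$-resolution of $R$, then the free complex $\widehat{RG}\otimes_{RG}C_*$ has a chain contraction in degrees at most $m$. Extending scalars gives $H_i(G;\widehat{RP})=0$ for $i\le m$. The Lyndon--Hochschild--Serre spectral sequence then gives $H_i(P;\widehat{RP})=0$ for $i\le m$.
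\end{proof}

\begin{cit}\cite[Theorem~A]{BS78}\label{cit:BS}
Let $G$ be of type $\FP_2(R)$ and let $\theta\colon G\to\Z$ be onto. Then $G$ is an HNN-extension with a finitely generated base group contained in $\ker\theta$ and a stable letter $t$ with $\theta(t)=\pm1$.
\end{cit}

\subsection{Morse theory}

Let $Y$ be a cube complex and let $\lambda\colon Y\to\R$ be affine on cubes, changing by at least some fixed $\varepsilon>0$ along every edge. Write $Y^{\lambda\le c}$ for the full subcomplex on the vertices $v$ with $\lambda(v)\le c$. The \emph{descending link} of $v$ is its link in the union of the cubes with top vertex $v$. The top vertex of a cube is at least $\varepsilon$ higher than its other vertices, which gives the usual Morse Lemma of \cite{BB97} in the following form.

\begin{lemma}[Morse Lemma]\label{lem:morse}
If $c\le c'<c+\varepsilon$, then $Y^{\lambda\le c'}$ is obtained from $Y^{\lambda\le c}$ by coning off the descending links of the vertices $v$ with $c<\lambda(v)\le c'$. Hence, if all vertices with $\lambda(v)>c$ have $(d-1)$-connected descending links, then the pair $(Y^{\lambda\le c'},Y^{\lambda\le c})$ is $d$-connected whenever $c\le c'\le\infty$.
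\end{lemma}

\section{Characters of subgroups and statement of results}\label{sec:statement}

\begin{definition}[Active ray]\label{def:active}
Let $G\le H_n$, and let $\Lambda$ be the set of points moved by some element of $N$. The ray $i$ is \emph{active} if it meets $\Lambda$ in an infinite set, and we then call $\chi_i|_G$ an \emph{active character}. For $\chi\in\Hom(G,\R)$, possibly zero, $m_G(\chi)$ is the least size of a non-empty set $J$ of active rays such that
\[
\chi=-\sum_{j\in J}a_j\chi_j|_G\qquad\text{for some }a_j>0.
\]
If there is no such $J$ then $m_G(\chi)=\infty$.
\end{definition}

The function $m_G$ depends only on the set of active characters up to positive scalars. For $G=H_n$ every ray is active, $m_G(0)=n$, and for non-zero $\chi=\sum b_i\chi_i$ the number $m_G(\chi)$ counts the $i$ with $b_i<\max_j b_j$. This is the number $m(\chi)$ of \cite{Zar20}.

If $G_0\le G$ has finite index, then a transversal for $G_0\cap N$ in $N$ moves only finitely many points, so $G_0$ and $G$ have the same active rays. Restriction identifies $\Hom(G,\R)$ with $\Hom(G_0,\R)$, and $m_G$ with $m_{G_0}$.

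\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Let $G$ be any subgroup of $H_n$, let $R$ be a non-zero commutative ring and let $m\ge 1$.
\begin{enumerate}
\item $G$ is of type $\F_m$ $\iff$ $G$ is of type $\FP_m(R)$ $\iff$ $m<m_G(0)$.
\item If these conditions hold and $0\ne\chi\in\Hom(G,\R)$, then
\[
[\chi]\in\Sigma^m(G)\iff[\chi]\in\Sigma^m(G;R)\iff m<m_G(\chi).
\]
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. By the remarks above, we are free to replace $G$ by a subgroup of finite index while proving it.

\subsection{Consequences}

The first consequence is that subgroups of Houghton groups obey the two rules predicted for metabelian groups by the $\FP_m$-Conjecture \cite{BG82} and the $\Sigma^m$-Conjecture. In the terminology of \cite{Zar20}, they all have the Bieri $\Sigma$-property. A superscript $c$ denotes the complement in the character sphere.

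\begin{corollary}\label{cor:tame}
Let $G\le H_n$ be finitely generated. Then $\Sigma^1(G)^c$ is the finite set $\{[-\chi_i|_G]\mid i\text{ active}\}$. The group $G$ is of type $\F_m$ if and only if every subset of $\Sigma^1(G)^c$ of size at most $m$ lies in an open hemisphere. In that case $\Sigma^m(G)^c$ is the union of the convex hulls of these subsets.
\end{corollary}

\begin{proof}
Finitely many vectors lie in an open half-space if and only if they satisfy no non-trivial linear relation with non-negative coefficients. So this is a translation of Theorem~\ref{thm:main}.
\end{proof}

Next we recover the finiteness theorem of \cite{CKM26} and add the invariants.

\begin{corollary}\label{cor:full}
Let $n\ge3$ and let $G\le H_n$ have Hirsch length $n-1$. Then $G$ is of type $\F_{n-1}$ but not $\FP_n(R)$, and restriction of characters identifies $\Sigma^m(H_n)$ with $\Sigma^m(G)$ for all $m\le n-1$.
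\end{corollary}

\begin{proof}
Restriction $\Hom(H_n,\R)\to\Hom(G,\R)$ is an isomorphism, so the $\chi_i|_G$ are non-zero and pairwise non-proportional. Each ray meets some $G$-orbit in an infinite set, and by Lemma~\ref{lem:dichotomy} below all $N$-orbits in that orbit are infinite. So every ray is active and $m_G=m_{H_n}$.
\end{proof}

An element of $H_n$ can be specified by its translation vector and a finite table of exceptional values.

\begin{corollary}\label{cor:algorithm}
There is an algorithm which, given a finite set $S\subseteq H_n$, computes $\Sigma^1(G)^c$ for $G=\langle S\rangle$, and the supremum of the $m$ for which $G$ is of type $\F_m$. In particular it decides whether $G$ is finitely presented.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and linear programming, it is enough to find the active rays. Assume $S=S^{-1}$. Compute a finite presentation of $G/N\le\Z^n$ on the generators $S$. Its relators, evaluated in $G$, normally generate $N$. So $\Lambda=GY$, where $Y$ is the finite union of their supports.

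Choose $C$ such that every element of $S$ translates all points $(i,x)$ with $x\ge C$. Write $\chi_i(G)=d_i\Z$ with $d_i\ge0$. If $d_i=0$, then $G$ fixes the points $(i,x)$ with $x\ge C$, and we discard them. If $d_i>0$, then any two of these points that are congruent modulo $d_i$ lie in one orbit: write their difference as a sum of numbers $\chi_i(\sigma)$ with $\sigma\in S$, and apply the positive steps first. Collapse each such congruence class to a vertex. The Schreier graph becomes a finite computable graph whose components correspond to the remaining orbits. The ray $i$ is active exactly when one of its collapsed vertices lies in a component that meets the image of $Y$.
\end{proof}

\section{The structure of subgroups}\label{sec:structure}

\subsection{Model groups}\label{sec:model}

Let $F$ be a finite group acting freely on the right of a countable set $\Phi$ with infinitely many orbits. We call the elements of $\Phi$ \emph{frames} and the orbits \emph{sites}. Let $U(\Phi)$ be the group of finitely supported $F$-equivariant permutations of $\Phi$. Given frames $\phi_1,\dots,\phi_p$ at distinct sites, the element of $U(\Phi)$ that permutes them cyclically and fixes all frames at other sites is a \emph{pure $p$-cycle}. Let $D(\Phi)$ be the subgroup generated by the pure $3$-cycles. It is normalized by every $F$-equivariant permutation. A \emph{section}, that is, a choice of one frame at each site, identifies $U(\Phi)$ with $(\bigoplus_{\Phi/F}F)\rtimes\FSym(\Phi/F)$, and so determines a copy of $\Alt(\Phi/F)$.

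\begin{lemma}\label{lem:D}
For each odd $p\ge3$, the group $D(\Phi)$ is generated by the pure $p$-cycles. It has finite index in $U(\Phi)$. It is generated by any one of the copies of $\Alt(\Phi/F)$ together with finitely many further elements.
\end{lemma}

\begin{proof}
Each pure $p$-cycle lies in the copy of $\Alt(\Phi/F)$ for some section, and each copy is generated by its $p$-cycles. So for every odd $p\ge 3$ the pure $p$-cycles generate the same group as all the copies together. Now fix a section. Modulo $D(\Phi)$, all the coordinate subgroups $F$ have the same image. So $U(\Phi)/D(\Phi)$ is generated by one of them and a transposition commuting with it, and is finite. Finally, every pure $3$-cycle is conjugate under $\Alt(\Phi/F)$ to one of the finitely many that are supported on three given sites.
\end{proof}

For a finite set $I$ with $|I|\ge2$, let $W(I,F)$ be the group of $F$-equivariant permutations $g$ of $\Phi=I\times\N\times F$ for which there are integers $\psi_j(g)$, $j\in I$, with
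\[
g(j,x,\gamma)=(j,x+\psi_j(g),\gamma)\qquad\text{for all large }x.
\]
This is the permutational wreath product $F\wr H_{|I|}$. The common kernel of the $\psi_j$ is $U(\Phi)$.

\begin{definition}[Model group]
A \emph{model group} is a product
\[
P=W(I_1,F_1)\times\dots\times W(I_s,F_s)\times\Z^r\qquad(r,s\ge0).
\]
We write $I=I_1\sqcup\dots\sqcup I_s$ and $\Phi_k=I_k\times\N\times F_k$, and regard each $\psi_j$, $j\in I$, as a character of $P$. We define $m_P$ as in Definition~\ref{def:active}, with the $\psi_j$ as the active characters.
\end{definition}

The $\psi_j$ span the space of characters of $P$ that vanish on $\Z^r$, and their linear relations are spanned by the relations $\sum_{j\in I_k}\psi_j=0$. So $m_P(0)=\min_k|I_k|$, which is $\infty$ if $s=0$.

\subsection{Orbits}

Let $G\le H_n$, and let $i$ be a ray with $\chi_i(G)=d\Z$, $d>0$. A \emph{strand} of this ray is one of the $d$ sequences $\rho(x)=(i,a+dx)$, where $0\le a<d$. Its character $\chi_\rho=\frac1d\chi_i|_G$ maps $G$ onto $\Z$, and $g\rho(x)=\rho(x+\chi_\rho(g))$ for each $g\in G$ and all large $x$. Using an element with $\chi_\rho=1$, we see that a tail of $\rho$ lies in a single orbit. So if a $G$-invariant set has finite intersection with every ray on which $\chi_i|_G=0$, then it is a finite union of orbits, and up to a finite set it is a union of tails of strands.

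A \emph{line} is a non-empty $G$-invariant set $L$ with a partition into finite sets $E_z$, $z\in\Z$, and an epimorphism $\theta\colon G\to\Z$ such that $gE_z=E_{z+\theta(g)}$. A line for $G$ is also a line for any finite index subgroup, after merging consecutive sets $E_z$ and rescaling $\theta$.

\begin{lemma}\label{lem:dichotomy}
Let $O$ be an infinite $G$-orbit that has finite intersection with every ray on which $\chi_i|_G=0$. Then one of the following holds.
\begin{enumerate}
\item $N$ has finitely many orbits in $O$, all infinite.
\item $O$ is a line. The strands with a tail in $O$ have characters $\pm\theta$, and both signs occur.
\end{enumerate}
\end{lemma}

\begin{proof}
The abelian group $G/N$ permutes the $N$-orbits in $O$ transitively, so they all have the same stabilizer $K\le G$. If $\rho$ has a tail in $O$, then each element of $\ker\chi_\rho$ fixes a point of $O$, so $\ker\chi_\rho\le K$. If $K$ has finite index we are in case (1). Otherwise $K=\ker\chi_\rho$ for every such $\rho$, so these characters are all $\pm\theta$ for a single epimorphism $\theta$. Index the $N$-orbits in $O$ so that $gE_z=E_{z+\theta(g)}$. A strand with character $\pm\theta$ eventually visits $E_z,E_{z\pm1},E_{z\pm2},\dots$ in turn. Since finitely many tails cover all but finitely many points of $O$, each $E_z$ is finite and both signs occur.
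\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{prop:structure}
Let $G\le H_n$ and suppose that no active character is zero. After replacing $G$ by a finite index subgroup containing $N$, there is a partition
\[
\Lambda=\Lambda_0\sqcup L_1\sqcup\dots\sqcup L_\ell\sqcup\Lambda_1\sqcup\dots\sqcup\Lambda_s
\]
into $G$-invariant sets with the following properties.
\begin{enumerate}
\item $\Lambda_0$ is finite, and each $L_a$ is a line, with character $\theta_a$ say.
\item For $1\le k\le s$ there is a homomorphism $\pi_k\colon G\to W(I_k,F_k)$ whose kernel is the pointwise stabilizer of $\Lambda_k$.
\item For $1\le k\le s$ there is a normal subgroup $D_k$ of $G$, contained in $N$ and supported on $\Lambda_k$, which $\pi_k$ maps isomorphically onto $D(\Phi_k)$.
\item Up to positive scalars, the active characters are exactly the $\pm\theta_a$ and the $\psi_j\circ\pi_k$ with $j\in I_k$.
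\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Lambda$ is $G$-invariant and has finite intersection with each inactive ray, so it consists of finitely many orbits. By Lemma~\ref{lem:dichotomy} it is the union of a finite set $\Lambda_0$, some lines $L_a$, and a set $\Lambda_\infty$ that consists of finitely many infinite $N$-orbits. Replace $G$ by the subgroup that preserves each of these $N$-orbits. The rays that meet a line $L_a$ in an infinite set contribute the characters $\pm\theta_a$ to (4). It remains to analyze $\Lambda_\infty$.

\emph{Step 1: blocks.} Choose $g\in G$ on which no active character vanishes. Then $\langle g\rangle$ has finitely many orbits in $\Lambda$. Consider a $G$-invariant equivalence relation on $\Lambda_\infty$ with finite classes. A class contains at most one point of each infinite $\langle g\rangle$-orbit, since otherwise it would be invariant under a non-zero power of $g$ and hence infinite. So the sizes of the classes are bounded independently of the relation. As there are finitely many $G$-orbits, there is a maximal such relation. Call its classes \emph{blocks}. Let $\B_1,\dots,\B_s$ be the $G$-orbits of blocks, and let $\Lambda_k$ be the union of the blocks in $\B_k$.

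The groups $G$ and $N$ have the same orbits in $\Lambda_\infty$, so $N$ is transitive on the infinite set $\B_k$. If a $G$-invariant partition of $\B_k$ has more than one part, then each part is moved off itself by an element of $N$, and so is finite. By maximality the parts are singletons. Thus $G$ is primitive on $\B_k$, and by Citation~\ref{cit:alt} the group it induces contains $\Alt(\B_k)$. Since $[G,G]\le N$, so does the group induced by $N$.

\emph{Step 2: independence.} Let $K_k$ be the kernel of the action of $G$ on $\B_k$. We claim that $K_l\not\le K_k$ for $l\ne k$. Otherwise there is a surjection $G/K_l\to G/K_k$. The normal subgroup $\Alt(\B_l)$ of $G/K_l$ has solvable quotient, because $N$ acts by finitely supported permutations. Its image in the non-solvable group $G/K_k$ is therefore a non-trivial simple normal subgroup, and hence equals $\Alt(\B_k)$. The resulting isomorphism $\Alt(\B_l)\to\Alt(\B_k)$ commutes with conjugation by $G$, so the unique bijection $\B_l\to\B_k$ inducing it is $G$-equivariant. Merging each block with its image contradicts maximality.

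So for $l\neq k$ the group induced by $K_l$ on $\B_k$ contains $\Alt(\B_k)$. If two normal subgroups of $G$ have this property then so does their intersection, since $\Alt(\B_k)$ is perfect. Hence $N\cap\bigcap_{l\ne k}K_l$ has it.

Let $b\ge2$ bound the sizes of $\Lambda_0$, of the blocks, and of the sets $E_z$ in the lines. Let $p>b$ be prime. Choose $y\in N\cap\bigcap_{l\ne k}K_l$ inducing a $p$-cycle on $\B_k$, and put $c=y^{b!}$. Then $c$ permutes $p$ blocks cyclically and fixes every point outside them. Also $c^p=1$, since $y^p$ preserves every block. Let $D_k$ be the normal closure of $c$ in $G$. It lies in $N$, is supported on $\Lambda_k$, and induces $\Alt(\B_k)$ on $\B_k$.

\emph{Step 3: frames.} Fix $B\in\B_k$ and put
\[
\Phi=\{d|_B\mid d\in D_k\},\qquad F_k=\{d|_B\mid d\in D_k,\ dB=B\}\le\Sym(B).
\]
The group $F_k$ acts freely on $\Phi$ by precomposition, and taking images identifies the sites with the blocks in $\B_k$. The larger set $\{g|_B\mid g\in G\}$ has finitely many members with any given image, so it is a union of finitely many $D_k$-orbits under postcomposition, all infinite. These are permuted by $G$. An element of $N$ moves only finitely many of the maps $g|_B$, so it preserves each orbit. Thus, after passing to a finite index subgroup containing $N$ (and keeping $D_k$ as it is), $G$ acts $F_k$-equivariantly on $\Phi$. The kernel of this action is the pointwise stabilizer of $\Lambda_k$, so $D_k$ acts faithfully.

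We claim that $D_k$ acts as $D(\Phi)$. The conjugates of $c$ that generate $D_k$ act as pure $p$-cycles, and any $p$ sites carry such a conjugate. By Lemma~\ref{lem:D}, it suffices to show that $D_k$ is transitive on $p$-tuples of frames at distinct sites. This follows by induction from the next assertion: if $Y$ is a finite set of sites and $\phi,\phi'$ are frames at sites outside $Y$, then some element of $D_k$ sends $\phi$ to $\phi'$ and fixes all frames at sites in $Y$.

To prove the assertion, take $d\in D_k$ with $d\phi=\phi'$. Let $Z$ be a finite set of sites that carries $\phi$, $\phi'$ and the support of $d$. For each site in $Y\cap Z$, choose a pure $p$-cycle in $D_k$ on that site and $p-1$ sites outside $Y\cup Z$, using new sites each time. Their product $u$ fixes $\phi$ and $\phi'$, and $uZ\cap Y=\emptyset$. So $udu^{-1}$ is the required element.

\emph{Step 4: rays of blocks.} Let $\rho$ be a strand with a tail in $\Lambda_k$, and for large $x$ let $\beta_\rho(x)$ be the block containing $\rho(x)$. Then $g\beta_\rho(x)=\beta_\rho(x+\chi_\rho(g))$ for each $g\in G$ and all large $x$. Take $t$ with $\chi_\rho(t)=1$. For large $x$ the $\langle t\rangle$-orbit of $\rho(x)$ is infinite, so no positive power of $t$ stabilizes the finite set $\beta_\rho(x)$. In particular $\beta_\rho$ is eventually injective.

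Suppose that $\beta_\rho$ and $\beta_{\rho'}$ have infinitely many terms in common. An element $g$ stabilizes almost all of these terms if and only if $\chi_\rho(g)=0$, and if and only if $\chi_{\rho'}(g)=0$. So $\chi_{\rho'}=\pm\chi_\rho$. Take two common terms far out, the second later than the first in both sequences. If the sign were negative, the second would be obtained from the first by both a positive and a negative power of $t$, which we have just excluded. So $\chi_{\rho'}=\chi_\rho$. Applying powers of $t$ to a common term far out shows that the two sequences eventually agree, up to a shift of the index.

The sequences $\beta_\rho$ cover all but finitely many blocks in $\B_k$. Discard those that eventually duplicate another, shorten the rest until they are injective and disjoint, and put the finitely many leftover blocks at the start of one of them. We obtain a bijection $I_k\times\N\to\B_k$, $(j,x)\mapsto\beta_j(x)$, and epimorphisms $\psi_j\colon G\to\Z$ with $g\beta_j(x)=\beta_j(x+\psi_j(g))$ for large $x$. The $\psi_j$ are precisely the characters of the strands with a tail in $\Lambda_k$. They sum to zero, so $|I_k|\ge2$.

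\emph{Step 5: rays of frames.} Choose $t_j$ with $\psi_j(t_j)=1$, and frames $\phi_j(x)$ at the sites $\beta_j(x)$ such that $t_j\phi_j(x)=\phi_j(x+1)$ for large $x$. For $g\in G$ and large $x$, define $\delta_{j,x}(g)\in F_k$ by
\[
g\phi_j(x)=\phi_j(x+\psi_j(g))\,\delta_{j,x}(g).
\]
The elements $gt_j$ and $t_jg$ differ by an element of $N$, so they agree on $\phi_j(x)$ for large $x$. Hence $\delta_{j,x}(g)$ is eventually independent of $x$. The eventual value defines a homomorphism $\delta_j\colon G\to F_k$ that is trivial on $N$. Replace $G$ by the intersection of the kernels of all the $\delta_j$, for all $k$. Under the bijection $\Phi_k\to\Phi$, $(j,x,\gamma)\mapsto\phi_j(x)\gamma$, the action of $G$ on $\Phi$ is now a homomorphism $\pi_k\colon G\to W(I_k,F_k)$. Step 3 gives (2) and (3), and Step 4 completes (4).
\end{proof}

\begin{corollary}\label{cor:coabelian}
Let $G\le H_n$ with $m_G(0)\ge3$. Then there are a model group $P$ and finite index subgroups $P_0\le P$ and $G_0\le G$ such that $G_0$ embeds in $P_0$ with $[P_0,P_0]\le G_0$. Moreover $[P_0,P_0]$ is a torsion group, and up to positive scalars the active characters of $G_0$ are exactly the $\psi_j|_{G_0}$, $j\in I$.
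\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:structure}. There are no lines, since a line would give $m_G(0)\le2$. Put $P=\prod_kW(I_k,F_k)\times G/N$. The natural map $G\to P$ is injective on the pointwise stabilizer $G_1$ of $\Lambda_0$, and the image of $G_1$ contains the torsion group $D=\prod_kD(\Phi_k)$. By Lemma~\ref{lem:D}, $P/D$ is finitely generated and finite-by-abelian, so it has an abelian subgroup $P_0/D$ of finite index. Take $G_0=G_1\cap P_0$.
\end{proof}

\section{Complexes}\label{sec:complexes}

Fix a model group $P$, with notation as in Section~\ref{sec:model}, and put $\nu=m_P(0)$. The goal of this section is the following.

\begin{proposition}\label{prop:model}
The group $P$ is of type $\F_m$ for $m<\nu$, and is not of type $\FP_m(R)$ for $m\ge\nu$. Let $1\le m<\nu$ and $0\ne\mu\in\Hom(P,\R)$. If $m<m_P(\mu)$ then $[\mu]\in\Sigma^m(P)$, and if $m\ge m_P(\mu)$ then $[\mu]\notin\Sigma^m(P;R)$.
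\end{proposition}

The finiteness length of $F\wr H_n$ is already known \cite{Bro87,KrM16}; we include it because we need it over $R$. The proposition is clear for $P=\Z^r$, so we assume $s\ge1$.

\subsection{Cube complexes}

For $j\in I_k$, a \emph{$j$-track} is a sequence $\phi_j\colon\N\to\Phi_k$ of frames at pairwise distinct sites such that, for some integer $h_j(\phi_j)$, we have $\phi_j(x)=(j,x+h_j(\phi_j),1)$ for all large $x$. Deleting the first term of a track gives another track and raises $h_j$ by one. Joining each track to this successor defines a tree $T_j$.

For $\emptyset\ne J\subseteq I$, let $X_J$ be the full subcomplex of the cube complex $\prod_{j\in J}T_j$ spanned by the tuples $\phi=(\phi_j)_{j\in J}$ of tracks that use pairwise disjoint sets of sites. It has dimension $|J|$, and the $h_j$ extend affinely to it. Write $\phi\le\phi'$ if $\phi'$ is obtained from $\phi$ by deleting initial terms. Any two vertices have an upper bound, and intervals are finite. A cube of the product lies in $X_J$ as soon as its least vertex does.

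The group $P$ acts on $X_J$ by postcomposition, with $\Z^r$ acting trivially, and $h_j(g\phi)=\psi_j(g)+h_j(\phi)$. If $I_k\subseteq J$, then the number of sites of $\Phi_k$ not used by $\phi$ is
\[
f_k(\phi)=\sum_{j\in I_k}h_j(\phi).
\]
If $I_k\not\subseteq J$, then infinitely many sites of $\Phi_k$ are unused. We write $X=X_I$. When $P=H_n$ this is the complex used in \cite{Lee12,Zar17,Zar20}.

\begin{lemma}\label{lem:contractible}
Let $S$ be a non-empty set of vertices of $X_J$ in which any two elements have an upper bound, and which contains every vertex lying between two of its elements. Then $S$ spans a contractible subcomplex. In particular $X_J$ is contractible.
\end{lemma}

\begin{proof}
Every finite subset of $S$ lies in a finite union of intervals $[u,v]\subseteq S$ with a common top $v$. So we may assume that $S$ is finite with greatest element $v$. Let $u\ne v$ be minimal in $S$. The cubes of the subcomplex that contain $u$ are all faces of one cube, namely the cube with least vertex $u$ and directions $\{j\mid h_j(u)<h_j(v)\}\neq\emptyset$. So the subcomplex deformation retracts onto the one spanned by $S\setminus\{u\}$, and we finish by induction.
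\end{proof}

Let $\Delta(p,e,F)$ be the simplicial complex whose vertices are the triples $(j,y,\gamma)$, with $j\in[p]$, $y$ in a set of size $e\le\infty$, and $\gamma\in F$. A set of vertices spans a simplex if their first coordinates are distinct and their second coordinates are distinct. This is a labeled chessboard complex, and the next lemma is a standard variant of the one used in \cite[Section~5]{Bro87}.

\begin{lemma}\label{lem:chess}
If $p\ge1$ and $e\ge2p$, then $\Delta(p,e,F)$ is $(p-2)$-connected and contains a join of $p$ copies of $S^0$.
\end{lemma}

\begin{proof}
For the join, assign two values of $y$ to each $j$, using different values for different $j$. For the connectivity we induct on $p$, the case $p=1$ being clear. Start with the star of a vertex $(1,y_0,1)$, which is contractible. Add the other vertices with $j=1$. They are pairwise non-adjacent, and each is attached along a copy of $\Delta(p-1,e-1,F)$ or $\Delta(p-1,e-2,F)$. Then add the remaining vertices $(j,y_0,\gamma)$, $j\ne1$. They too are pairwise non-adjacent, and each is attached along a copy of $\Delta(p-1,e-1,F)$. All the attaching complexes are $(p-3)$-connected.
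\end{proof}

To move down from a vertex of $X_J$ in some set of directions, one puts a new frame at the start of each of the corresponding tracks, using distinct unused sites. So for any function $\sum_{j\in J}a_jh_j$ with all $a_j>0$, the descending link of a vertex $\phi$ is the join of the complexes
\begin{equation}\label{eq:link}
\Delta(|J\cap I_k|,e_k,F_k)\qquad(J\cap I_k\ne\emptyset),
\end{equation}
where $e_k$ is the number of sites of $\Phi_k$ not used by $\phi$.

\begin{lemma}\label{lem:sublevel}
Let $p=|J|$ and $\lambda=\sum_{j\in J}a_jh_j$ with all $a_j>0$. Suppose either that $J$ contains none of the sets $I_k$, or that $J=I_k$ and $\lambda=f_k$. Then for $2p\le c\le c'$ the complex $X_J^{\lambda\le c}$ is $(p-2)$-connected, and the map
\[
\widetilde H_{p-1}(X_J^{\lambda\le c};R)\to\widetilde H_{p-1}(X_J^{\lambda\le c'};R)
\]
is a surjection onto a non-zero module.
\end{lemma}

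\begin{proof}
By \eqref{eq:link} and Lemma~\ref{lem:chess}, each vertex above height $2p$ has a $(p-2)$-connected descending link. This link has dimension $p-1$ and contains a $(p-1)$-sphere, so its top reduced homology over $R$ is non-zero. Since $X_J$ is contractible, the Morse Lemma gives the connectivity and the surjectivity.

Choose a vertex $v$ with $c_2=\lambda(v)>c'$, and choose $c_1\in[c',c_2)$ with $c_2-c_1<\min_ja_j$. The module $H_p(X_J^{\lambda\le c_2},X_J^{\lambda\le c_1};R)$ has the top reduced homology of the descending link of $v$ as a summand. It injects into $\widetilde H_{p-1}(X_J^{\lambda\le c_1};R)$, because a subcomplex of a contractible $p$-dimensional complex has no $p$-cycles. So the latter module is non-zero, and it is a quotient of $\widetilde H_{p-1}(X_J^{\lambda\le c'};R)$.
\end{proof}

\subsection{Forgetting rays}

A function $\lambda=\sum_{j\in J}a_jh_j$ with all $a_j>0$ is also defined on $X$. We again write $X^{\lambda\le c}$ for the full subcomplex spanned by the vertices with $\lambda\le c$.

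\begin{lemma}\label{lem:forget}
For every $c$, forgetting the tracks indexed by $I\setminus J$ gives a homotopy equivalence $X^{\lambda\le c}\to X_J^{\lambda\le c}$.
\end{lemma}

\begin{proof}
The map sends cubes onto cubes, and $X^{\lambda\le c}$ is the preimage of $X_J^{\lambda\le c}$. By Quillen's fiber lemma \cite[Proposition~1.6]{Qui78}, applied to the posets of cubes, it suffices to show that the preimage of each closed cube $Q$ is contractible. This preimage is spanned by the set $S$ of vertices that map into $Q$, and we check the hypotheses of Lemma~\ref{lem:contractible}. A vertex of $Q$ extends to a vertex of $X$ by adding the tracks $x\mapsto(j,x+C,1)$ for $j\notin J$, with $C$ large. So $S\neq\emptyset$. Two elements of $S$ have an upper bound in $S$: raise the tracks indexed by $J$ to the top of $Q$, and raise the others until they agree. Finally, a vertex between two elements of $S$ maps to a vertex between two vertices of $Q$, and so lies in $S$.
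\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Put $f=\sum_kf_k=\sum_{j\in I}h_j$ and $K=X^{f\le 2|I|}$. If $f(\phi)>2|I|$, then $f_k(\phi)>2|I_k|$ for some $k$. So one factor of the join \eqref{eq:link} is $(\nu-2)$-connected, and hence so is the $f$-descending link of $\phi$. If $Y$ is a full subcomplex of $X$ whose vertex set is closed downwards, then descending links in $Y$ are the same as in $X$. For every such $Y$, the Morse Lemma therefore shows that
\begin{equation}\label{eq:pair}
\text{the pair }(Y,Y\cap K)\text{ is }(\nu-1)\text{-connected.}
\end{equation}
In particular $K$ is $(\nu-2)$-connected.

The stabilizer of a vertex of $X$ in $\prod_kW(I_k,F_k)$ is finite, since it fixes all frames at the used sites. Two vertices with the same values of all the $f_k$ lie in one orbit: match their tracks term by term, and match their unused sites arbitrarily. Also $X$ is locally finite. So $P$ acts properly and cocompactly on $K\times\R^r$, and is of type $\F_{\nu-1}$.

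Now take $k$ with $|I_k|=\nu$. In the same way, $W(I_k,F_k)$ acts properly on the contractible complex $X_{I_k}$, and cocompactly on the sublevel sets of $f_k$. By Lemma~\ref{lem:sublevel}, for large $c$ the module $\widetilde H_{\nu-1}(X_{I_k}^{f_k\le c};R)$ does not die in any later sublevel set. By Brown's criterion \cite[Theorem~2.2]{Bro87}, whose proof is the same over $R$ as over $\Z$, the group $W(I_k,F_k)$ is not of type $\FP_\nu(R)$. It is a retract of $P$, so neither is $P$.

Let $1\le m<\nu$ and $\mu\ne0$. If $\mu(\Z^r)\ne0$, then $m_P(\mu)=\infty$. We can take a height function on $K\times\R^r$ that is the sum of a function on $K$ and a non-zero linear function on $\R^r$. Each of its superlevel sets is homotopy equivalent to $K$, so $[\mu]\in\Sigma^m(P)$.

If $\mu(\Z^r)=0$, write $\mu=-\sum_{j\in I}a_j\psi_j$ with $\min_{j\in I_k}a_j=0$ for each $k$. Then $J=\{j\mid a_j>0\}$ is non-empty and contains no $I_k$. Any other expression for $\mu$ with non-negative $a_j$ is obtained by adding non-negative constants on the sets $I_k$, so $p=|J|$ equals $m_P(\mu)$. With $\lambda=\sum_{j\in J}a_jh_j$, the function $-\lambda$ is a height function for $\mu$. Its superlevel complexes in $K\times\R^r$ are $(X^{\lambda\le c}\cap K)\times\R^r$. By \eqref{eq:pair} and Lemma~\ref{lem:forget}, the maps
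\[
X^{\lambda\le c}\cap K\longrightarrow X^{\lambda\le c}\longrightarrow X_J^{\lambda\le c}
\]
induce isomorphisms on homotopy and homology in all degrees at most $\nu-2$, hence in all degrees at most $m-1$. They commute with the inclusions as $c$ grows. Now apply Lemma~\ref{lem:sublevel}. If $m<p$, the superlevel complexes are $(m-1)$-connected for large $c$, so $[\mu]\in\Sigma^m(P)$. If $m\ge p$, their reduced homology in degree $p-1\le m-1$ never dies, so $[\mu]\notin\Sigma^m(P;R)$.
\end{proof}

\section{The proof}\label{sec:proof}

Fix $G\le H_n$. Corollary~\ref{cor:coabelian} does not apply when $m_G(0)\le2$, and the next three lemmas deal with that case.

\begin{lemma}\label{lem:neg1}
If $G$ is finitely generated and the ray $i$ is active, then $\chi_i|_G\ne0$ and $[-\chi_i|_G]\notin\Sigma^1(G)$.
\end{lemma}

\begin{proof}
Otherwise $\{g\mid\chi_i(g)\le0\}$ spans a connected subgraph of the Cayley graph for a finite symmetric generating set. Choose $C$ such that every generator translates the points $(i,x)$ with $x\ge C$, and fix such an $x$. If $g$ and $g\sigma$ are adjacent in the subgraph, then
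\[
g\sigma(i,x-\chi_i(g\sigma))=g(i,x-\chi_i(g)).
\]
So $g(i,x-\chi_i(g))$ is constant on the subgraph, which contains $N$. Thus $N$ fixes $(i,x)$ for all $x\ge C$, and the ray is not active.
\end{proof}

\begin{lemma}\label{lem:pos1}
If $m_G(0)>1$, then $G$ is finitely generated, and $[\chi]\in\Sigma^1(G)$ for every $\chi\ne0$ with $m_G(\chi)>1$.
\end{lemma}

\begin{proof}
We may assume that $G$ is as in Proposition~\ref{prop:structure}. Fix $\chi$ with $m_G(\chi)>1$, allowing $\chi=0$. For normal subgroups $V'\le V$ of $G$, say that $V/V'$ is \emph{$\chi$-generated} if there are finite sets $S\subseteq V$ and $T\subseteq\{g\mid\chi(g)\ge0\}$ such that $V$ is generated by $V'$ and the elements
\begin{equation}\label{eq:gens}
t^eyt^{-e}\qquad(t\in T,\ y\in S,\ e\ge0).
\end{equation}
Finite quotients have this property, and it is closed under extensions. We claim that $N$ has it.

Let $N_a$ be the pointwise stabilizer of $L_1\cup\dots\cup L_a$ in $N$, so $N_0=N$. The quotient $N_\ell/(D_1\times\dots\times D_s)$ embeds in the finite group $\Sym(\Lambda_0)\times\prod_kU(\Phi_k)/D(\Phi_k)$. So it is enough to treat the groups $D_k$ and $N_{a-1}/N_a$.

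Identify $D_k$ with $D(\Phi_k)$, and write $\psi_j$ for $\psi_j\circ\pi_k$. For each $j\in I_k$ there is $t_j\in G$ with $\psi_j(t_j)>0$ and $\chi(t_j)\ge0$, since otherwise $\chi$ would be a negative multiple of $\psi_j$ and $m_G(\chi)$ would be $1$. Let $c_{j,x}$ be the pure $3$-cycle on the frames $(j,x,1)$, $(j,x+1,1)$, $(j,x+2,1)$. Then $t_jc_{j,x}t_j^{-1}=c_{j,x+\psi_j(t_j)}$ for large $x$, so all the $c_{j,x}$ have the form \eqref{eq:gens} for suitable finite sets $S$ and $T$. Together with finitely many $3$-cycles linking the rays, they generate a copy of $\Alt(I_k\times\N)$. By Lemma~\ref{lem:D}, $D_k$ is $\chi$-generated.

Next regard $V=N_{a-1}/N_a$ as a group of permutations of the line $L_a=\bigsqcup_zE_z$. Its elements are finitely supported and preserve each $E_z$. Let $V_e$ be the finite subgroup of elements supported on $E_{-e}\cup\dots\cup E_0$. The restrictions of the groups $V_e$ to $E_0$ form an increasing sequence, which is constant from some $e_0$ on. Take $t$ with $\theta_a(t)=1$, and let $v\in V$ be supported on $E_z\cup\dots\cup E_{z'}$. If $z'-z\le e_0$, then $v\in t^{z'}V_{e_0}t^{-z'}$. If not, we can multiply $v$ by an element of $t^{z'}V_{e_0}t^{-z'}$ to obtain an element supported on $E_z\cup\dots\cup E_{z'-1}$. So $V$ is generated by the conjugates of $V_{e_0}$ under all powers of $t$.

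If $\chi=0$ we take $T=\{t,t^{-1}\}$. If $\chi\neq0$, then $\chi$ is not a multiple of $\theta_a$, because both $\theta_a$ and $-\theta_a$ are positive multiples of active characters. So there is $g\in\ker\theta_a$ with $\chi(g)>0$. Replacing $g$ by a large multiple of its $|E_0|!$-th power, we can arrange that $g$ acts trivially on $L_a$ and $\chi(g)\ge|\chi(t)|$. Then $T=\{tg,t^{-1}g\}$ works. This proves the claim.

Taking $\chi=0$, and recalling that $G/N$ is finitely generated, we see that $G$ is finitely generated. For $\chi\ne0$, choose a finite symmetric generating set containing the sets $S$ and $T$ for $N$. Let $\Gamma_\chi$ be the subgraph of the Cayley graph spanned by $\{g\mid\chi(g)\ge0\}$. Each word \eqref{eq:gens} traces a path in $\Gamma_\chi$ starting at $1$. Since $N$ acts on $\Gamma_\chi$, all of $N$ lies in one component. Given $g$ with $\chi(g)\ge0$, rearrange a word for $g$ so that the letters with $\chi\ge0$ come first. The new word traces a path in $\Gamma_\chi$ from $1$ to some $g'$, and $g=yg'$ with $y\in N$. Translating this path by $y$ joins $y$ to $g$. So $\Gamma_\chi$ is connected.
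\end{proof}

\begin{lemma}\label{lem:neg2}
If $m_G(0)=2$, then $G$ is not of type $\FP_2(R)$.
\end{lemma}

\begin{proof}
There are two active characters that are multiples, of opposite signs, of one epimorphism $\theta\colon G\to\Z$. Suppose that $G$ is of type $\FP_2(R)$, and let $B$ and $t$ be the base group and stable letter from Citation~\ref{cit:BS}. As $G$ has no free subgroup of rank two, the HNN-extension is ascending. So after possibly inverting $t$ we have $\ker\theta=\bigcup_{e\ge0}t^eBt^{-e}$.

One of our two active rays, say $i$, has $\chi_i(t)<0$. Since $B$ is finitely generated and $\chi_i(B)=0$, there is a tail $Y$ of this ray that is fixed pointwise by $B$ and translated by $t$. Then $Y\subseteq tY$, so $Y\subseteq t^eY$ for all $e\ge0$, and $t^eBt^{-e}$ fixes $Y$ pointwise. Hence $N\le\ker\theta$ fixes $Y$ pointwise, contradicting the activity of the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
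If $m_G(0)=1$, then some active character is zero. By Lemma~\ref{lem:neg1}, $G$ is not finitely generated, and there is nothing more to prove. If $m_G(0)=2$, then Lemmas~\ref{lem:pos1} and~\ref{lem:neg2} give (1). Part (2) then concerns only $m=1$, and follows from Lemmas~\ref{lem:neg1} and~\ref{lem:pos1}.

Suppose that $m_G(0)\ge3$. Passing to a finite index subgroup, we may assume that $[P_0,P_0]\le G\le P_0\le P$ as in Corollary~\ref{cor:coabelian}. The group $P$ is (locally finite)-by-(free abelian), so restriction identifies the characters of $P$ with those of $P_0$. Proposition~\ref{prop:model} therefore applies equally to $P_0$. Since the active characters of $G$ are the restrictions of the $\psi_j$, up to positive scalars, every $\chi\in\Hom(G,\R)$ satisfies
\begin{equation}\label{eq:min}
m_G(\chi)=\min\{m_P(\mu)\mid\mu\in\Hom(P,\R),\ \mu|_G=\chi\}.
\end{equation}

(1) Let $m<m_G(0)$. By \eqref{eq:min}, $m<m_P(\mu)$ for every $\mu$ that vanishes on $G$, including $\mu=0$. By Proposition~\ref{prop:model}, $P_0$ is of type $\F_m$, and $[\mu]\in\Sigma^m(P_0)$ for all such $\mu\ne0$. By Citation~\ref{cit:BR}, $G$ is of type $\F_m$, and hence of type $\FP_m(R)$.

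Conversely, let $G$ be of type $\FP_m(R)$. Then so is $P_0$, because $P_0/G$ is finitely generated abelian. By Proposition~\ref{prop:model}, $m<m_P(0)$ and $P_0$ is of type $\F_m$. By Citation~\ref{cit:BR}, every $\mu\ne0$ that vanishes on $G$ has $[\mu]\in\Sigma^m(P_0;R)$, and so has $m<m_P(\mu)$. Now \eqref{eq:min} gives $m<m_G(0)$.

(2) Here $G$ and $P_0$ are both of type $\F_m$, and $\chi$ vanishes on the torsion group $[P_0,P_0]$. If $m<m_G(\chi)$, then by \eqref{eq:min} and Proposition~\ref{prop:model} every extension $\mu$ of $\chi$ has $[\mu]\in\Sigma^m(P_0)$. Citation~\ref{cit:KM} gives $[\chi]\in\Sigma^m(G)\subseteq\Sigma^m(G;R)$. Conversely, if $[\chi]\in\Sigma^m(G;R)$, then by Lemma~\ref{lem:novikov} every extension $\mu$ has $[\mu]\in\Sigma^m(P_0;R)$, and so has $m<m_P(\mu)$. By \eqref{eq:min}, $m<m_G(\chi)$.
\end{proof}

\end{document}
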